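# Deforming initial data sets to the strict dominant energy condition with no change of energy or area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known deformations of asymptotically flat initial data to the strict dominant energy condition allow a small error in the ADM energy. For data with weakly trapped boundary and $E>|P|$, in any dimension $n\ge3$, we determine exactly when the errors in energy and boundary area can be removed. Unless the data are a slice of the Schwarzschild exterior, there is a deformation that fixes $g$ and $k$ to first order at the boundary and decays as fast as we please. It preserves the area, both null expansions and the ADM energy-momentum exactly. On Schwarzschild slices the first law of black hole mechanics forces an error. For arbitrary boundary we also give an explicit conformal factor that preserves all boundary data.

## 1. Introduction

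Many arguments about initial data sets $(M,g,k)$ need the dominant energy condition (DEC) $\mu\ge|J|_g$ in its strict form $\mu>|J|_g$. Schoen and Yau [SY1] proposed a perturbation from the first to the second. Their argument was repaired in [EHLS], and Lee, Lesourd and Unger [LLU] extended the result to manifolds with boundary, prescribing one null expansion.

Jaracz [J] gave a conformal proof in dimension three by solving a Neumann problem for a spacetime Poisson equation. His family has $\mu_\epsilon-|J_\epsilon|\ge\epsilon r^{-4}$ and preserves the signs of the null expansions. The ADM energy $E$ and the boundary area $A$ change by $O(\epsilon)$. More recently Jang and Wood [JW], using a surjectivity theorem of Hirsch and Huang [HH], fixed the Bartnik boundary data in all dimensions. They too preserve the energy-momentum $(E,P)$ only approximately.

We show that these errors are needed in exactly one case. The statement uses three definitions.

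- The boundary $\Sigma=\partial M$ is *weakly trapped* if its components are divided into two sets $\Sigma^+$ and $\Sigma^-$, one of which may be empty, with $\theta_\pm\le0$ on $\Sigma^\pm$.
- The data are a *Schwarzschild exterior slice* if the interior $M^\circ$ carries the data induced on a spacelike graph $t=f(x)$ over the whole static exterior of a Schwarzschild spacetime of positive mass.
- A *strict deformation* is a family of asymptotically flat data $(g_\epsilon,k_\epsilon)$, $0<\epsilon\le\epsilon_0$, with
$$\|g_\epsilon-g\|_{C^2_{-q}}+\|k_\epsilon-k\|_{C^1_{-1-q}}\le C\epsilon,\qquad \mu_\epsilon-|J_\epsilon|_{g_\epsilon}\ge\epsilon\rho,$$
for some positive continuous function $\rho$ on $M$. The family in [J] is of this kind.

**Theorem 1.1.** *Let $(M^n,g,k)$, $n\ge3$, be a smooth asymptotically flat initial data set satisfying the DEC, with $E>|P|$ and nonempty weakly trapped boundary. The following are equivalent.*

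*(a) The data are not a Schwarzschild exterior slice.*

*(b) There is a strict deformation with $\theta_{\pm,\epsilon}\le0$ on $\Sigma^\pm$ and*
$$A_\epsilon=A,\qquad E_\epsilon=E,\qquad P_\epsilon=P.$$

*(c) For every integer $\ell\ge2$ and every positive continuous function $\beta$ on $M$ there is a strict deformation with the following properties. It is conformal outside a compact subset of $M^\circ$. The tensors $g_\epsilon-g$ and $k_\epsilon-k$ vanish on $\Sigma$ together with their first derivatives. Finally,*
$$\sum_{j\le\ell}\big(|\nabla^j(g_\epsilon-g)|+|\nabla^j(k_\epsilon-k)|\big)\le\epsilon\beta\quad\text{on }M.$$

With $\beta=e^{-r}$, statement (c) also preserves the angular momentum and center of mass whenever these are defined. It applies, for example, to rotating Kerr data and to all data in the theorem with disconnected boundary.

Without any hypothesis on the boundary we can still remove the area error, by a conformal factor that requires solving no equation.

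**Theorem 1.2.** *Let $(M^n,g,k)$, $n\ge3$, be smooth and asymptotically flat with compact boundary, and satisfy the DEC. Let $0<\tau<q$. There is an explicit bounded smooth function $\psi$, with $\psi=d\psi=0$ on $\Sigma$, such that for small $\epsilon>0$ the conformal change by $u_\epsilon=1+\epsilon\psi$ gives asymptotically flat data with*
$$\mu_\epsilon-|J_\epsilon|_{g_\epsilon}\ge c\,\epsilon\, r^{-n-\tau},\qquad A_\epsilon=A,\qquad \theta_{\pm,\epsilon}=\theta_\pm,\qquad |E_\epsilon-E|+|P_\epsilon-P|\le C\epsilon .$$

Two earlier results are closest to Theorem 1.1. Hirsch and Huang [HH], building on Huang and Lee [HL], show that local mass minimizers with fixed Bartnik data and $E>|P|$ are stationary and vacuum. That result does not identify them. The preprint [OA] shows that equality in the spacetime Penrose inequality forces a Schwarzschild slice. It assumes a marginally trapped, outermost, outer area-minimizing boundary. It also assumes a connected boundary when $n\ge4$, and decay of six derivatives when $n\ge5$.

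Our proof shares its outline with [OA]: convex separation produces a causal Killing field, the field is shown to be static, and static uniqueness applies. We need none of the hypotheses just listed, and we do not use the Penrose inequality. Because we freeze the boundary data, separation gives no boundary condition on the Killing field. We recover one from null geodesics, in the manner of [CGS] (see also [CM]), with an additional argument when future and past trapped components are both present.

The deformation in Theorem 1.1 comes from the Hahn–Banach theorem and is not explicit. Unlike those of [EHLS, LLU], it does not produce harmonic asymptotics. The hypothesis $E>|P|$ holds automatically for $n\le7$ under the decay assumptions of [LLU, Theorem 1.4].

## 2. Background Material

### 2.1. Asymptotic Flatness and ADM Energy

The manifold $M$ is connected with compact boundary, and the data are smooth up to the boundary. Outside a compact set, $M$ is $\mathbb R^n$ minus a ball, and
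$$g-\delta=O_2(r^{-q}),\qquad k=O_1(r^{-1-q}),\qquad \tfrac{n-2}2<q\le n-2,\qquad \mu,J\in L^1 .$$
The norms $C^j_{-q}$ are the corresponding weighted supremum norms. We extend $r$ to a positive function on $M$. For large $R$, $S_R$ is the coordinate sphere and $M_R$ is the compact region inside it. With $\pi=k-(\operatorname{tr}k)g$,
$$E=\lim_{R\to\infty}\frac1{2(n-1)\omega_{n-1}}\int_{S_R}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j,\qquad P_i=\lim_{R\to\infty}\frac1{(n-1)\omega_{n-1}}\int_{S_R}\pi_{ij}\nu^j .$$

### 2.2. Constraint Equations and Energy Conditions

We have $2\mu=R_g+(\operatorname{tr}k)^2-|k|^2$ and $J=\operatorname{div}\pi$. Keep $(g,k)$ fixed. To other data we associate a section of $\mathbb R\oplus TM$,
$$\Phi(\bar g,\bar k)=\big(\bar\mu,\ (g^{-1}\bar g)^{1/2}\bar J^\sharp\big),$$
where the index is raised with $\bar g$. Put $\Phi_0=\Phi(g,k)$ and $\sigma(f,Y)=f-|Y|_g$. Then $\sigma(\Phi(\bar g,\bar k))=\bar\mu-|\bar J|_{\bar g}$, and $\sigma$ is positively homogeneous and superadditive. The linearization at $(g,k)$ is
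$$D\Phi(h,w)=\big(\delta\mu,\ \delta J^\sharp+\tfrac12hJ^\sharp\big).$$
Up to a factor $2$ in the first slot, this is the linearized modified constraint operator of Corvino and Huang [CH].

### 2.3. Null expansions

Let $s$ be the distance to $\Sigma$ and $\nu=\nabla s$. We set $H=\operatorname{div}_\Sigma\nu$ and $\theta_\pm=H\pm\operatorname{tr}_\Sigma k$. Time reversal $k\mapsto-k$ exchanges $\theta_+$ and $\theta_-$.

### 2.4. Conformal Change

Let $c_n=2(n-1)/(n-2)$. For a function $u$ put
$$Lu=\Delta u+|k(\nabla u)|,\qquad T_u=c_n\big(-\Delta u,\ k(\nabla u)\big),$$
so that $\sigma(T_u)=-c_nLu$. The operator $L$ is positively homogeneous and subadditive. For $\bar g=u^{4/(n-2)}g$ and $\bar k=u^{2/(n-2)}k$, the standard transformation formulas read
$$\Phi(\bar g,\bar k)=u^{-\frac{n+2}{n-2}}(u\Phi_0+T_u).\tag{2.1}$$
Under the DEC this gives, as in [J],
$$\bar\mu-|\bar J|_{\bar g}\ge-c_nu^{-\frac{n+2}{n-2}}Lu.\tag{2.2}$$

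### 2.5. Killing initial data

A *causal KID* is a nonzero pair $(N,X)$, consisting of a function and a vector field on $M^\circ$, such that
$$D\Phi^*(N,X)=0,\qquad N\ge|X|,\qquad N\mu+J(X)=0 .$$
The first equation has the form (see [CH])
$$\mathcal L_Xg=-2Nk,\qquad \nabla^2N=N*\operatorname{Ric}+N*k*k+X*\nabla k+\nabla X*k.\tag{2.3}$$
Differentiating the first equation of (2.3) gives $\nabla^2X=\operatorname{Rm}*X+\nabla(N*k)$. So the $1$-jet of $(N,X)$ satisfies a linear ODE with smooth coefficients along every curve. Consequently distributional solutions are smooth, solutions extend smoothly to $\Sigma$, and the $1$-jet of a nonzero solution vanishes nowhere.

A causal KID has $N>0$ on $M^\circ$, since at an interior zero the inequality $|X|\le N$ would make the $1$-jet vanish. The DEC then gives $\mu=|J|$ and $NJ^\sharp+|J|X=0$. Consider the Killing development
$$\mathbf g=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt),\qquad \xi=\partial_t=N\mathbf n+X .$$
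It induces $(g,k)$ on each slice. By [HL, Theorem 6], its Einstein tensor is $|J|N^{-2}\,\xi^\flat\otimes\xi^\flat$. Thus $\mathbf g$ satisfies the null energy condition, and it is vacuum wherever
$$\eta=-\mathbf g(\xi,\xi)=N^2-|X|^2$$
is positive.

The components of $\boldsymbol\nabla\xi$ are the one-form $\mathcal E=dN+k(X)$ and the two-form $\mathcal B=\nabla X^\flat+Nk$. Both are smooth on $M$, and
$$d\eta=2N\mathcal E-2\mathcal B(\cdot,X),\qquad Q:=-\tfrac12\mathbf g(\boldsymbol\nabla\xi,\boldsymbol\nabla\xi)=|\mathcal E|^2-\tfrac12|\mathcal B|^2.\tag{2.4}$$
Norms of two-forms are full tensor norms, so $|\mathcal B(\cdot,e)|^2\le\frac12|\mathcal B|^2$ for a unit vector $e$.

## 3. Proof of Theorems 1.1 and 1.2

We first deduce Theorem 1.1 from three propositions, and then prove them. In all three, the data satisfy the hypotheses of Theorem 1.1.

**Proposition 3.1.** *If there is no causal KID, then (c) holds.*

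**Proposition 3.2.** *If there is a causal KID, the data are a Schwarzschild exterior slice. Moreover $\Sigma$ is connected, $X=\pm N\nu$ on $\Sigma^\pm$, and $Q$ is a positive constant on $\Sigma$.*

**Proposition 3.3.** *Suppose the data are a Schwarzschild exterior slice, and let $m=\sqrt{E^2-|P|^2}$. There is $\kappa>0$ such that every strict deformation with $\theta_{\pm,\epsilon}\le0$ on $\Sigma^\pm$ satisfies, for some $c>0$ and all small $\epsilon$,*
$$\frac{(n-1)\omega_{n-1}}m\Big(E(E_\epsilon-E)-P\cdot(P_\epsilon-P)\Big)\ge\kappa(A_\epsilon-A)+c\epsilon .$$

Propositions 3.1 and 3.2 show that (a) implies (c). Taking $\beta=e^{-r}$ shows that (c) implies (b). Proposition 3.3 shows that (b) implies (a).

### 3.1. A spacetime Poisson inequality

By (2.2), the inequality $Lu<0$ is all we need. The following barrier construction is familiar for scalar curvature; compare [Lo].

**Lemma 3.4.** *Let $B$ be an open ball with closure in $M^\circ$, and let $\ell,\beta$ be as in (c). There is $\phi\in C^\infty(M)$ with $\phi=d\phi=0$ on $\Sigma$, $\sum_{j\le\ell}|\nabla^j\phi|\le\beta$ on $M$, and $L\phi<0$ on $M\setminus B$.*

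*Proof.* Given $p\in M^\circ$, choose a closed coordinate ball $D=\{|y|\le1\}\subset M^\circ$ with center in $B$ and with $p$ in its interior. Put $z=1-|y|^2$. Let $\phi_p=-e^{-\lambda/z}$ in the interior of $D$, and $\phi_p=0$ elsewhere. On $D\setminus B$ the function $|\nabla z|$ has a positive lower bound. So for large $\lambda$,
$$L\phi_p\le-\lambda z^{-4}e^{-\lambda/z}\Big((\lambda-2)|\nabla z|^2-|\Delta z|-|k||\nabla z|\Big)<0\quad\text{on }\operatorname{int}D\setminus B .$$

The interiors of countably many such balls cover $M^\circ$. Choose $c_i>0$ so small that $\phi'=\sum c_i\phi_{p_i}$ converges in $C^\infty$ and satisfies the required bound with $\beta/2$. Then $\phi'$ vanishes to infinite order on $\Sigma$, and $L\phi'<0$ on $M^\circ\setminus B$.

Let $\zeta$ be a cutoff equal to $1$ near $\Sigma$ and supported in a collar disjoint from $\bar B$. Near $\Sigma$ we have $L(-\zeta s^2)=-2+O(s)$. On the rest of the closed collar, $L\phi'$ has a negative upper bound. Hence $\phi=\phi'-c_0\zeta s^2$ works for small $c_0>0$. ∎

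*Proof of Theorem 1.2.* Let $v=r^{2-n}-r^{2-n-\tau}$. Then
$$Lv=-\tau(n-2+\tau)r^{-n-\tau}+O(r^{-n-q}).$$
Fix $R$ such that $v$ is decreasing and $Lv<0$ for $r\ge R$. Let $\Theta$ be a smooth convex function that vanishes on $(-\infty,0]$, has $\Theta'>0$ on $(0,\infty)$, and is affine on $[v(R)/2,\infty)$. Put $\psi_1=-\Theta(v(R)-v)$ for $r\ge R$, and $\psi_1=0$ on $M_R$. Then $L\psi_1\le\Theta'\,Lv<0$ for $r>R$.

Take $\phi$ from Lemma 3.4 with $\bar B\subset\{r>R\}$, $\ell=2$ and $\beta=e^{-r}$. For a large constant $\Lambda$, the function $\psi=\phi+\Lambda\psi_1$ satisfies $L\psi\le-cr^{-n-\tau}$ on all of $M$. So (2.2) gives the strict DEC. The boundary data do not change because $\psi=d\psi=0$ on $\Sigma$.

Near infinity $\psi=-c_1+c_2v+\phi$ for constants $c_1,c_2$. Dilate the chart by $(1-c_1\epsilon)^{2/(n-2)}$. The new data are then asymptotically flat, with integrable constraints by (2.1), and
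$$E_\epsilon=(1-c_1\epsilon)^2E+2c_2\epsilon(1-c_1\epsilon),\qquad P_\epsilon=(1-c_1\epsilon)^2P.\qquad∎$$

### 3.2. Proof of Proposition 3.1

Take $\phi$ from Lemma 3.4, using the weight $\min(\beta,e^{-r})/(1+\sum_{j\le\ell}|\nabla^jk|)$. Then $\sigma(T_\phi)>0$ on $M\setminus B$. In the vector space $\mathcal T=C_c^\infty(M^\circ;\mathbb R\oplus TM)$ consider
$$\mathcal U=\{Z:\sigma(T_\phi+Z)>0\text{ on }M\},\qquad \mathcal W=\{D\Phi(h,w)+\chi\Phi_0:\ h,w,\chi\in C_c^\infty(M^\circ)\}.$$
The set $\mathcal W$ is a subspace. The set $\mathcal U$ is convex and meets every line in an open set. It is nonempty, because it contains $(f,0)$ when $f\ge0$ is large on $\bar B$.

Suppose $\mathcal U\cap\mathcal W=\emptyset$. The algebraic Hahn–Banach theorem gives a linear functional $\lambda$ on $\mathcal T$ that vanishes on $\mathcal W$ and is positive on $\mathcal U$.

If $\sigma(Z)\ge0$, then $\mathcal U+tZ\subset\mathcal U$ for all $t\ge0$, so $\lambda(Z)\ge0$. Now let $Z\in\mathcal T$ be arbitrary, and let $\zeta\ge0$ be a cutoff equal to $1$ on its support. Applying the last inequality to $(2\zeta\sup|Z|,0)\pm Z$ gives $|\lambda(Z)|\le2\sup|Z|\,\lambda(\zeta,0)$. Hence $\lambda$ is a nonzero distribution $(N,X)$.

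Since $\lambda$ vanishes on $\mathcal W$, we have $D\Phi^*(N,X)=0$ and $N\mu+J(X)=0$. So $(N,X)$ is smooth, and positivity gives $N\ge|X|$. This is a causal KID, contrary to assumption.

We can therefore choose $h,w,\chi$ such that $\sigma(T_\phi+D\Phi(h,w)+\chi\Phi_0)>0$ on $M$. Put $u_\epsilon=1+\epsilon\phi$ and
$$g_\epsilon=u_\epsilon^{4/(n-2)}(g+\epsilon h),\qquad k_\epsilon=u_\epsilon^{2/(n-2)}(k+\epsilon w).$$
Let $K\subset M^\circ$ be a compact neighborhood of $\bar B$ and of the supports of $h,w,\chi$. By (2.1), uniformly on $K$,
$$\Phi(g_\epsilon,k_\epsilon)=\Big(1-\epsilon\chi-\tfrac{4\epsilon}{n-2}\phi\Big)\Phi_0+\epsilon\big(T_\phi+D\Phi(h,w)+\chi\Phi_0\big)+O(\epsilon^2).$$
Superadditivity gives $\mu_\epsilon-|J_\epsilon|\ge c\epsilon$ on $K$. Outside $K$, (2.2) gives $\mu_\epsilon-|J_\epsilon|\ge c\epsilon|L\phi|>0$. After multiplying $\epsilon$ by a constant, this family satisfies (c). ∎

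### 3.3. Estimates at infinity

In Sections 3.3–3.6 we fix a causal KID and prove Proposition 3.2. The next lemma is essentially due to Beig and Chruściel [BC]. We prove it under our decay assumptions.

**Lemma 3.5.** *After multiplication by a positive constant, $(N,X)=(E,-P)/m+O_2(r^{-q})$, where $m=\sqrt{E^2-|P|^2}$.*

*Proof.* By (2.3), $Z=(N,X)$ satisfies
$$|\partial^2Z|\le C\big(r^{-1-q}|\partial Z|+r^{-2-q}|Z|\big).\tag{3.1}$$
Gronwall's inequality along rays shows that $\partial Z$ is bounded. Then (3.1) shows that $\partial Z$ is a constant plus $O(r^{-q})$. The constant is zero, because $N\ge|X|$ on the whole end. Since $q>1/2$, another use of (3.1) shows that $Z$ has a limit $(a,b)$. A further use gives $Z-(a,b)=O_2(r^{-q})$.

Suppose $(a,b)=0$. Integrating (3.1) from infinity gives $y(R)\le CR^{-q}y(R)$ for $y(R)=\sup_{r\ge R}(|Z|+r|\partial Z|)$. Then $Z$ vanishes near infinity, which is impossible. So $a\ge|b|$ and $a>0$.

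Extend $h=g-\delta$, $k$ and $X$ smoothly from the end to $\mathbb R^n$. The first equation of (2.3) says that
$$e_{ij}:=\partial_iX^j+\partial_jX^i+b^l\partial_lh_{ij}+2ak_{ij}=O_1(r^{-1-2q}).$$
For a symmetric tensor $S$ let $(\mathsf dS)_i=\partial_j(S_{ij}-S_{ll}\delta_{ij})$. The operator $\operatorname{div}\mathsf d$ annihilates $\partial_iX^j+\partial_jX^i$. Hence the vector field
$$b\operatorname{div}\mathsf dh+2a\,\mathsf dk-\mathsf de$$
is divergence free on $\mathbb R^n$. It is integrable, because $\operatorname{div}\mathsf dh-2\mu$, $\mathsf dk-J$ and $\mathsf de$ are all $O(r^{-2-2q})$.

An integrable divergence-free field on $\mathbb R^n$ has integral zero, as one sees by testing against cutoffs of the coordinate functions. The term $\mathsf de$ has zero flux at infinity. We obtain $bE+aP=0$, and the lemma follows from $E>|P|$. ∎

In particular $\eta\to1$ at infinity. Let $\Omega$ be the component of $\{\eta>0\}\cap M^\circ$ that contains all points with large $r$. Let $\mathcal F=\bar\Omega\setminus\Omega$, which is compact. At this stage $\mathcal F$ may contain interior points and need not be regular.

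### 3.4. The boundary is a horizon

**Lemma 3.6.** *We have $X=\pm N\nu$ on $\Sigma^\pm\cap\bar\Omega$. In particular $\eta=0$ on $\mathcal F$.*

*Proof.* By time reversal it suffices to treat $\Sigma^+$. Call a Lipschitz path $x(t)$ in $M$ *admissible* if $|\dot x+X|\le N$ almost everywhere. Where $N>0$, this means that $(t,x(t))$ is future causal for $\mathbf g$. Any two points of $\Omega$ are joined by an admissible path, because $|X|<N$ there.

Fix $R$ so large that $\{r\ge R\}\subset\Omega$ and $S_R$ has positive outgoing null expansion. Put $\Gamma=\Sigma^-\cup S_R$, and let $\nu'$ be its unit normal pointing out of $M_R$. The expansion of $\Gamma$ along $\mathbf n+\nu'$ is positive on $S_R$ and equals $-\theta_-\ge0$ on $\Sigma^-$.

Suppose $X\ne N\nu$ at some $p\in\Sigma^+\cap\bar\Omega$. Then $N\nu-X$ points strictly inward near $p$. Its integral curves starting on $\Sigma^+$ are admissible and fill a neighborhood of $p$, so one of them enters $\Omega$. Thus some admissible path joins $\Sigma^+$ to $\Gamma$.

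The allowed velocities form bounded convex sets on $M_R$. By Arzelà–Ascoli there is an admissible path from $\Sigma^+$ to $\Gamma$ of least duration $T>0$. Call such paths *optimal*. An optimal path meets $\partial M_R$ only at its endpoints. Along it $|\frac d{dt}N|\le CN$, so it never meets a zero of $N$.

Extend $g,N,X$ slightly beyond $\Sigma$, and work in the Lorentzian manifold $\mathbb R\times\{N>0\}$. No timelike curve joins $\{0\}\times\Sigma^+$ to $\{T\}\times\Gamma$. Indeed, such a curve could be perturbed to arrive earlier. The piece between its last visit to $\Sigma^+$ and its next visit to $\Gamma$ would then contradict the minimality of $T$.

By [ON, Theorem 10.51], the lift $\gamma$ of an optimal path is therefore a null geodesic normal to both surfaces, with no focal point of either in its interior. The conserved quantity $\mathbf g(\dot\gamma,\xi)$ is nonzero, since otherwise $\dot\gamma$ would be parallel to $\xi$ and $x$ would be constant. So $x$ is transverse to $\partial M_R$ at both ends. As $x$ lies in $M_R$, the direction of $\dot\gamma$ is $\mathbf n+\nu$ at the start and $\mathbf n+\nu'$ at the end.

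Near the midpoint of $\gamma$, the corresponding normal null geodesics of the two surfaces form smooth null hypersurfaces $\mathcal N_1$ and $\mathcal N_2$. The Raychaudhuri equation and the null energy condition give
$$\theta(\mathcal N_1)\le0\le\theta(\mathcal N_2).$$
The second inequality is strict if $\gamma$ ends on $S_R$. No point of $\mathcal N_2$ is in the timelike future of $\mathcal N_1$, so $\mathcal N_1$ lies to the future side of $\mathcal N_2$. By Galloway's maximum principle [Ga, Theorem II.1], two smooth null hypersurfaces that touch in this way coincide near the point of contact and have zero expansion.

Hence every optimal path ends on $\Sigma^-$. Moreover, the normal null geodesics from nearby points of $\Sigma^+$ also project to optimal paths. The set of initial points of optimal paths is thus open in $\Sigma^+$. It is closed by compactness, so it contains a component of $\Sigma^+$.

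The geodesics give a homotopy in $M_R$ from that component into $\Sigma^-$. But the only nontrivial relation among the boundary components in $H_{n-1}(M_R;\mathbb Z_2)$ is that their total sum vanishes, and this sum includes $S_R$. This is a contradiction. ∎

### 3.5. Staticity

Over $\Omega$ write
$$\mathbf g=-V^2(dt+\alpha)^2+\hat g,\qquad V=\sqrt\eta,\qquad \alpha=-X^\flat/\eta,\qquad \hat g=g+X^\flat\otimes X^\flat/\eta .$$
Direct computation gives
$$\hat g^{-1}=g^{-1}-N^{-2}X\otimes X,\qquad V\,d\hat v=N\,dv,\qquad V|\alpha|_{\hat g}=|X|/N<1.\tag{3.2}$$
With $F=d\alpha$ and norms taken in $\hat g$, the stationary vacuum equations include
$$\hat\Delta V=-\tfrac14V^3|F|^2,\qquad \widehat{\operatorname{div}}(V^3F)=0.\tag{3.3}$$
The next proof combines the classical staticity identity (see [Ca]) with the level set flux studied in [HH].

**Lemma 3.7.** *$F=0$ on $\Omega$.*

*Proof.* For small regular values $t>0$ of $V$ on $\Omega$, the level set $\{V=t\}$ is compact by Lemma 3.6. Put
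$$I(t)=\int_{\{V>t\}}V^3|F|^2\,d\hat v,\qquad \Psi(t)=\int_{\{V=t\}}|\hat\nabla V|\,d\hat a .$$
The first integral is finite because $F=O(r^{-1-q})$. By (3.3), $\Psi=\Psi_\infty+I/4$, where $\Psi_\infty$ is the flux of $\hat\nabla V$ at infinity.

*An upper bound.* By (2.4) and (3.2), the vector field $W=N\nabla\eta-2\mathcal E(X)X$, which is smooth on $M$, equals $N\hat\nabla\eta$ on $\Omega$. It vanishes on $\mathcal F$. At interior points this holds because $\eta$ has a minimum there. At boundary points it holds because $\nabla\eta$ is normal to $\Sigma$ and $X=\pm N\nu$. So $1_\Omega W$ is locally Lipschitz and vanishes on $\Sigma$. The divergence theorem gives
$$2t^2\Psi(t)=\int_{\Omega\cap\{V<t\}}\operatorname{div}_gW\,dv\longrightarrow0\qquad(t\to0),\tag{3.4}$$
since the domains of integration decrease to the empty set.

*A lower bound.* By Lemma 3.5, $\alpha$ is a constant one-form plus $O(r^{-q})$. Subtract an exact form supported near infinity to obtain $\alpha'=O(r^{-q})$. By (3.3),
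$$\widehat{\operatorname{div}}\big(V^3F(\cdot,\alpha')\big)=\tfrac12V^3|F|^2 .$$
This vector field is $O(r^{-1-2q})$, so it has no flux at infinity. For small $t$ we have $\alpha'=\alpha$ on $\{V=t\}$. Then (3.2) gives $I\le\sqrt2\int_{\{V=t\}}V^2|F|\,d\hat a$. By Cauchy–Schwarz and the coarea formula,
$$I^2\le-2tI'\,\Psi\le-\tfrac12tI'\,(I+4|\Psi_\infty|).$$

Suppose $F\not\equiv0$, so that $I>0$ for small $t$. The function $G=\log I-4|\Psi_\infty|/I$ is nonincreasing, and $-tG'\ge2$ almost everywhere. Hence $\log I\ge G\ge-2\log t-C$. This gives $\liminf_{t\to0}t^2\Psi(t)>0$, contradicting (3.4). ∎

### 3.6. Proof of Proposition 3.2

We now have the static equations $\hat\Delta V=0$ and $\hat\nabla^2V=V\widehat{\operatorname{Ric}}$ on $\Omega$, and $Q=|\hat\nabla V|^2$ there. The condition $\xi^\flat\wedge d\xi^\flat=0$ gives $N\mathcal B=\pm X^\flat\wedge\mathcal E$. With (2.4) this yields
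$$N^2Q=\eta|\mathcal E|^2+\mathcal E(X)^2,\qquad d\eta(X)=2N\mathcal E(X)\qquad\text{on }\bar\Omega.\tag{3.5}$$

*Step 1: curvature bounds.* In vacuum, the components of $\boldsymbol\nabla^j\mathbf{Rm}$ in a frame adapted to the slice are universal polynomials in $\operatorname{Rm}_g$, $k$ and their covariant derivatives. This follows from the Gauss, Codazzi and evolution equations. Hence the scalars $\mathbf g(\boldsymbol\nabla^j\mathbf{Rm},\boldsymbol\nabla^j\mathbf{Rm})$ are bounded on $\Omega\cap M_R$.

In a static frame, time reflection shows that only components with an even number of time indices are nonzero. So these scalars are sums of squares. The static slices are totally geodesic, and therefore all $|\hat\nabla^j\widehat{\operatorname{Rm}}|$ are bounded on $\Omega\cap M_R$. By the static equations, all $|\hat\nabla^jV|$ are bounded there as well, and
$$|dQ|_{\hat g}\le CV.\tag{3.6}$$

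*Step 2: nondegenerate points.* Write $\mathcal F=\mathcal H\sqcup\mathcal D$, where $Q>0$ on $\mathcal H$ and $Q=0$ on $\mathcal D$. At any interior zero of $\eta$ we have $d\eta=0$, so $N\mathcal E=\mathcal B(\cdot,X)$ and $Q\le0$ by (2.4). Thus $\mathcal H\subset\Sigma$. It also follows that the interior of a small half-ball about a point of $\mathcal H$ contains no zero of $\eta$, and so lies in $\Omega$. Hence $\mathcal H$ is open in $\Sigma$.

Suppose $p\in\mathcal F$ and $N(p)=0$, so that $p\in\Sigma$. The inequality $|X|\le N$ forces the tangential derivatives of $N$ and $X$ to vanish at $p$. As $\nabla X(p)$ is skew, it vanishes entirely. The $1$-jet is nonzero, so $Q(p)=|dN(p)|^2>0$. Along the normal from $p$ we then have $\eta=Q(p)s^2+O(s^3)$.

If instead $p\in\mathcal H$ and $N(p)>0$, then (3.5) gives $\partial_\nu\eta(p)>0$. In both cases $\eta\ge cs^2$ along the normal.

Let $e$ be tangent to $\Sigma$ at $p\in\mathcal H$, and extend it by parallel transport along the normal. Then $g(X,e)=O(s)$, so $|e|_{\hat g}$ is bounded. By (3.6), $dQ(e)=0$ at $p$. Thus $Q$ is locally constant on $\mathcal H$. Each component of $\mathcal H$ is therefore closed, and $\mathcal H$ is a union of components of $\Sigma$.

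*Step 3: there are no degenerate points.* (For related results in domains of outer communication, see [CRT, CG].) The set $\mathcal D$ is compact and disjoint from the closed set $\mathcal H$. By Step 2 and (3.5), $N>0$ and $d\eta=0$ on $\mathcal D$.

Near $\mathcal D$, the function $1_\Omega\eta$, extended by zero across $\Sigma$, is thus nonnegative and $C^{1,1}$. Such a function $f$ satisfies $|df|^2\le Cf$ locally, by Taylor's formula. So (3.5) gives $Q\le CV^2$ on $\Omega\cap U$, for some precompact neighborhood $U$ of $\mathcal D$ whose closure misses $\mathcal H$.

For small $t$, the set $U_t=\Omega\cap U\cap\{V<t\}$ stays away from $\partial U$. Since $V$ is harmonic, the flux $\Psi_U=\int_{U\cap\{V=t\}}|\hat\nabla V|\,d\hat a$ is the same for all small regular values. It is positive if $\mathcal D\ne\emptyset$. But the coarea formula and (3.2) give
$$\tfrac12t^2\Psi_U=\int_{U_t}V|\hat\nabla V|^2\,d\hat v=\int_{U_t}QN\,dv\le Ct^2\operatorname{vol}_g(U_t)=o(t^2).$$
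So $\mathcal D=\emptyset$. Then $\Omega$ is open and closed in $M^\circ$. Therefore $\Omega=M^\circ$ and $\mathcal H=\Sigma$.

*Step 4: uniqueness.* Near $\Sigma$ we have $|\hat\nabla V|\ge c>0$. The flow of $\partial_V=\hat\nabla V/|\hat\nabla V|^2$ identifies $\{V\le t_0\}$ with $(0,t_0]\times\{V=t_0\}$. By Step 1, all covariant derivatives of $\mathcal L_{\partial_V}\hat g$ are bounded. Integrating in $V$, as in [Ha, §14], shows that the coefficients of $\hat g$ in product coordinates are uniformly positive definite and have bounded derivatives of all orders. Thus $\hat g$ extends smoothly to a compact boundary $\{V=0\}$.

After a linear change of chart, $\hat g-\delta$ and $V-1$ are $O_2(r^{-q})$. The standard bootstrap of the static equations in harmonic coordinates improves this to Schwarzschild asymptotics. We can now apply the static uniqueness theorem [BM, GIS]:

> *A complete connected static vacuum manifold with one asymptotically flat end and nonempty compact boundary, whose potential is positive in the interior, vanishes on the boundary and tends to $1$ at infinity, is a Schwarzschild exterior of positive mass.*

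The positive mass theorem used in its proof holds in all dimensions without a spin assumption [SY2, BW].

In particular $\{V\le t_0\}$ is connected, and hence so is $\Sigma$. Also $\Omega$ is simply connected, so $\alpha=df$ for some function $f$. Then $\mathbf g=-V^2d(t+f)^2+\hat g$, and $M^\circ$ is the graph of $f$ in the Schwarzschild exterior. ∎

### 3.7. Proof of Proposition 3.3

This is the Hamiltonian form of the first law; compare [SW]. The data are vacuum. The static Killing field induces a causal KID by Moncrief's theorem [HL, Theorem 4], and we normalize it as in Lemma 3.5. By Proposition 3.2 and time reversal, we may assume $\Sigma=\Sigma^+$ and $X=N\nu$.

Let $\mathrm{II}=\nabla\nu|_{T\Sigma}$. The tangential part of (2.3) gives $N(\mathrm{II}+k|_{T\Sigma})=0$, so $N\theta_+=0$. By (3.5) and Step 2, $\mathcal E(\nu)^2=Q$ on $\Sigma$. Moreover $\mathcal E(\nu)=\partial_\nu(N-g(X,\nabla s))\ge0$. Hence $\kappa=\mathcal E(\nu)$ is a positive constant.

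Let $h=g_\epsilon-g$ and $w=k_\epsilon-k$, and write $\delta$ for linearization in the direction $(h,w)$. Since $D\Phi^*(N,X)=0$, we have $N\delta\mu+\delta J(X)=\operatorname{div}\mathbb U$, where
$$\mathbb U^i=\tfrac12\big(N(\nabla_jh^{ij}-\nabla^i\operatorname{tr}h)-h^{ij}\nabla_jN+\operatorname{tr}h\,\nabla^iN\big)+X^j\big(\delta(\pi_j{}^i)+\tfrac12\operatorname{tr}h\,\pi_j{}^i\big)-\tfrac12\langle\pi,h\rangle X^i .$$
By Lemma 3.5, the flux of $\mathbb U$ at infinity is the left side of the inequality to be proved.

On $\Sigma$ we use the variation formula
$$2\delta H=\partial_\nu\operatorname{tr}h-(\operatorname{div}h)(\nu)-\operatorname{div}_\Sigma h(\nu)^\top-\langle\mathrm{II},h\rangle .$$
After an integration by parts, the first group of terms in $\mathbb U$ contributes to $\int_\Sigma\mathbb U\cdot\nu$ the amount
$$\int_\Sigma\Big(-N\delta H-\tfrac12N\langle\mathrm{II},h\rangle+\tfrac12\partial_\nu N\operatorname{tr}_\Sigma h\Big).$$
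With $X=N\nu$, the remaining terms contribute
$$\int_\Sigma N\Big(-\delta(\operatorname{tr}_\Sigma k)-\tfrac12\langle k|_{T\Sigma},h\rangle+\tfrac12k(\nu,\nu)\operatorname{tr}_\Sigma h\Big).$$
The sum is $\kappa\,\delta A-\int_\Sigma N\delta\theta_+$. Since $N\theta_+=0$ and $\theta_{+,\epsilon}\le0$, it is at least $\kappa(A_\epsilon-A)-C\epsilon^2$.

Finally, $\Phi(g_\epsilon,k_\epsilon)=D\Phi(h,w)+O(\epsilon^2r^{-2-2q})$, and the error is integrable. Because $N\ge|X|$,
$$\int_M\operatorname{div}\mathbb U\ge\int_MN(\mu_\epsilon-|J_\epsilon|)-C\epsilon^2\ge\epsilon\int_MN\rho-C\epsilon^2 .$$
The divergence theorem completes the proof. ∎

## 4. Further Applications

The energy can be prescribed as well as preserved.

**Corollary 4.1.** *In Theorem 1.1, suppose (a) holds. For every $\lambda\in\mathbb R$ there is a strict deformation that fixes the $1$-jets of $g$ and $k$ on $\Sigma$ and has $E_\epsilon=E+2\lambda\epsilon$ and $P_\epsilon=P$.*

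*Proof.* In Section 3.2, add $\zeta\cdot(\lambda r^{2-n}-r^{2-n-\tau})$ to $\phi$. Here $0<\tau<q$, and $\zeta$ is a cutoff supported in the end and equal to $1$ near infinity. We still have $L\phi<0$ outside a compact subset of $M^\circ$. The argument applies with that set in place of $\bar B$, and the new term changes the energy by $2\lambda\epsilon$. ∎

Taking $\lambda<0$ identifies the minimizers of [HH] when the boundary is weakly trapped. A local minimizer of the ADM mass with $E>|P|$ and fixed weakly trapped Bartnik data must be a Schwarzschild exterior slice. In particular there is none if the boundary is disconnected.

Lemma 3.4 and the construction in Section 3.2 make no use of asymptotic flatness. So let a connected DEC initial data set with compact boundary and arbitrary other ends contain an exterior region satisfying the hypotheses of Theorem 1.1 and condition (a). It then has no causal KID, and the pointwise conclusions of (c) hold on the whole manifold. For example, the two-ended time-symmetric Schwarzschild slice can be deformed to the strict DEC with both masses fixed: take the exterior of a sphere beyond the throat.

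We have not treated the case $E=|P|$ or charged data. For charged data it is natural to ask whether Reissner–Nordström slices are the only exceptions.
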